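# A Urysohn lemma for chain intervals and the minimal median compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Megrelishvili's theorem on the intrinsic uniformity of a median algebra and its minimal median compactification. One Urysohn-type lemma shows that the uniformity is induced by a canonical median homomorphism into a cube $[0,1]^F$. The compactification is the closure of the image. Its median is coordinatewise, and automorphisms act on it by permuting coordinates. In finite rank, a counting argument in the same coordinates gives tameness and Rosenthal representability.

## 1. The theorem

Let $X$ be a median algebra, with median written $xyz$. Put
$$\phi_{uv}(x)=uvx,\qquad [u,v]=\{x:uvx=x\}.$$
A set is *convex* if it contains $[u,v]$ whenever it contains $u$ and $v$. The *rank* of $X$ is the supremum of the $n$ for which $\{0,1\}^n$ embeds in $X$. Homomorphisms are median-preserving maps.

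A *chain interval* is an interval $[u,v]$, with $u\ne v$, whose median comes from a linear order. It determines two *branches*, which form the *branch cover*
$$\mathcal B_{uv}=\bigl\{\{\phi_{uv}\ne v\},\ \{\phi_{uv}\ne u\}\bigr\}.$$
Let $\mathcal U_m$ be the family of covers of $X$ that are refined by a finite meet of branch covers. The empty meet is $\{X\}$.

We say that a chain interval $[u,v]$ *splits $A$ from $B$* if $\phi_{uv}=u$ on $A$ and $\phi_{uv}=v$ on $B$. Condition $(T_2^m)$ says that any two distinct points are split by some chain interval.

A *proper median compactification* of a topological median algebra is a compact Hausdorff topological median algebra containing it as a dense subspace and subalgebra. If all intervals of $X$ are compact, the *Roller–Fioravanti compactification* $X^{RF}$ is the closure of the image of $x\mapsto(uvx)_{u,v}$ in $\prod_{u,v\in X}[u,v]$; see [F].

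**Theorem** (Megrelishvili [M1]). *Let $X$ be a median algebra.*

**(a)** *$\mathcal U_m$ is a precompact uniformity with a base of covers by convex sets, and the median is uniformly continuous. The branches form a subbase of its topology $\tau_m$. It is Hausdorff if and only if $(T_2^m)$ holds.*

**(b)** *Assume $(T_2^m)$. The completion $\widehat X$ is a proper median compactification of $(X,\tau_m)$. For every proper median compactification $K$ of $(X,\tau_m)$, there is a unique continuous surjective homomorphism $K\to\widehat X$ fixing $X$.*

**(c)** *Assume $(T_2^m)$. Let $\sigma$ be a Hausdorff topology on $X$, possibly $\tau_m$ itself, with continuous median and compact intervals. Then $\widehat X$ is the only proper median compactification of $(X,\tau_m)$, and it is canonically isomorphic to the compactification $X^{RF}$ of $(X,\sigma)$.*

**(d)** *Let a topological group $G$ act on $X$ by automorphisms, with $\tau_m$-continuous orbit maps. Then $\mathcal U_m$ is $G$-bounded: each uniform cover is refined by $\{Nx:x\in X\}$ for some neighbourhood $N$ of $1$. Under $(T_2^m)$, the action extends uniquely to a jointly continuous action on $\widehat X$ by automorphisms.*

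**(e)** *If every interval has finite rank, then $(T_2^m)$ holds. This covers algebras of finite rank and algebras with finite intervals.*

**(f)** *If $X$ has finite rank, the $G$-system $\widehat X$ of* (d) *is tame and Rosenthal representable.*

The two terms in (f) are recalled in Section 6. The central statement is (b), which is Theorem 4.2 of [M1]. The other parts supply its foundation and the consequences announced in the abstract of [M1].

## 2. Previous work and what is new

The only earlier proof I know is that of [M1], which takes (f) from [M2]. Among related results, Gierz and Stralka [GS] proved a minimality theorem for completions of distributive lattices. Teheux [T] proves uniqueness of the zero-dimensional compactification when intervals are finite.

What is new here is the proof. We single out an intrinsic family of real-valued functions on $X$, called *rulers*, and show that it generates $\mathcal U_m$. This replaces the following ingredients.

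| Part | Used in [M1] | Used here |
|---|---|---|
| (a), (b) | The Dedekind uniformity of a chain (Fact 3.1, Lemma 3.2), a calculus of gates and branches (3.4, 3.7–3.9, 3.11, 3.12, 3.15), uniform continuity and extension of the median (2.9, 4.1), and closures of chain intervals (2.4, 2.5) | Lemma 1 |
| (c) | A restriction theorem for convex subalgebras (4.6), and separate proofs of uniqueness and identification (4.9, 6.1) | One map, which gives both |
| (d) | A completion theorem for equiuniformities | Permutation of coordinates |
| (f) | Through [M2]: local convexity of compact finite-rank algebras, van de Vel's separation theorem [V], and the Glasner–Megrelishvili criterion [GM] | A direct counting argument |

Several ideas are borrowed.

- The bisection in Lemma 1 is Urysohn's, in the monotone form associated with Nachbin.
- The open cover in (b) and the choice of neighbourhood in (d) are adapted from [M1]. The injectivity argument in (c) is due to the referee of that paper.
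- The lattice fact behind (e) is due to Bowditch [B, Lemma 2.4], and the link between rank and independence appears in [M2]. We prove what we need of both.
- The Banach space in (f) is that of Davis, Figiel, Johnson and Pełczyński [DFJP], as in [GM]. The counting method is that of Vapnik and Chervonenkis.

No result of [M1] or [M2] is used.

**Background.** Every median algebra embeds in a power of $\{0,1\}$ with the majority operation [BH, Theorem 1.5]. We use only two standard consequences.

**(P1)** The map $\phi_{uv}$ is a homomorphic retraction onto $[u,v]$, and $cdx=cd\,\phi_{uv}(x)$ for $c,d\in[u,v]$ and $x\in X$.

**(P2)** The interval $[u,v]$ is a distributive lattice with bottom $u$, top $v$, and operations $a\wedge b=uab$ and $a\vee b=vab$. Its lattice median is the given median. For $c\le d$ in it, $[c,d]$ is the order interval.

Both are checked coordinatewise. In a coordinate where $u$ and $v$ agree, $[u,v]$ is constant. In a coordinate where they differ, $\phi_{uv}$ is the identity. For $u\ne v$, the interval $[u,v]$ is a chain interval exactly when this lattice is totally ordered.

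Beyond this, parts (a)–(e) need only textbook facts about compact and uniform spaces. Part (f) also uses the classical results of Sauer–Shelah, Hoeffding and Mazur, stated where they are needed.

## 3. Rulers and the minimal compactification

**Definition.** A *ruler* is a homomorphism $f:X\to[0,1]$ such that, whenever $0\le s<t\le1$, some chain interval splits $\{f\le s\}$ from $\{f\ge t\}$.

Let $F$ be the set of rulers, and define the homomorphism
$$e:X\to[0,1]^F,\qquad e(x)=(f(x))_{f\in F}.$$

**Lemma 1.** *For each chain interval $[u,v]$ there is a ruler $f$ with $f(u)=0$, $f(v)=1$ and $f=f\circ\phi_{uv}$.*

*Proof.* Write $\phi=\phi_{uv}$. Any nondecreasing map $[u,v]\to[0,1]$, composed with $\phi$, is a homomorphism. For $c<d$ in $[u,v]$, the chain interval $[c,d]$ splits $\{\phi\le c\}$ from $\{\phi\ge d\}$, by (P1).

If some $c<d$ in $[u,v]$ have no point strictly between them, let $f$ be the indicator of $\{\phi\ge d\}$. Then $[c,d]$ serves for all $s<t$.

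Otherwise, repeated bisection gives a strictly increasing family $(c_r)$ in $[u,v]$, indexed by the dyadic rationals $r\in[0,1]$, with $c_0=u$ and $c_1=v$. Put
$$f(x)=\sup\{r:c_r\le\phi(x)\}.$$
Given $s<t$, choose dyadic $p,q$ with $s<p<q<t$. Then $\{f\le s\}\subseteq\{\phi\le c_p\}$ and $\{f\ge t\}\subseteq\{\phi\ge c_q\}$, so $[c_p,c_q]$ serves. ∎

**Proof of (a).** The covers $\{[0,t),(s,1]\}$, for $0\le s<t\le1$, form a subbase of the uniformity of $[0,1]$. Hence the uniformity pulled back from the cube by $e$ has the subbase
$$\bigl\{\{f<t\},\{f>s\}\bigr\},\qquad f\in F,\quad 0\le s<t\le1. \tag{1}$$
By the definition of a ruler, each cover (1) is refined by a branch cover. Conversely, $\mathcal B_{uv}$ is refined by $\{\{f<1\},\{f>0\}\}$, with $f$ from Lemma 1. Therefore
$$\mathcal U_m\text{ is the uniformity pulled back from }[0,1]^F\text{ by }e. \tag{2}$$

The covers (1) are finite and consist of convex sets, and so do their finite meets. The median of $X$ is uniformly continuous, because the median of the cube is and $e$ is a homomorphism.

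By (2), $\mathcal U_m$ is Hausdorff exactly when rulers separate points. By the definition and Lemma 1, two points are separated by a ruler exactly when they are split by a chain interval. This gives the criterion $(T_2^m)$.

It remains to identify the topology. If $f(x)<t\le 1$, splitting $\{f\le f(x)\}$ from $\{f\ge t\}$ gives a branch that contains $x$ and lies in $\{f<t\}$. The same works for $\{f>s\}$. Conversely, let $[u,v]$ be a chain interval and suppose $c=\phi_{uv}(x)\ne u$. Lemma 1 for $[u,c]$ gives a ruler with $f(y)=f(ucy)=f(c\wedge\phi_{uv}(y))$ for all $y$. Hence $x\in\{f>0\}\subseteq\{\phi_{uv}\ne u\}$, so branches are open. ∎

**Proof of (b).** By (2) and $(T_2^m)$, the map $e$ is a uniform embedding. Thus
$$\widehat X=\overline{e(X)}\subseteq[0,1]^F.$$
This is a closed subalgebra of the cube, hence a proper median compactification.

Let $K$ be another one, and let $[u,v]$ be a chain interval of $X$. The sets
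$$\{z\in K:uvz\ne v\},\qquad \{z\in K:uvz\ne u\}$$
form an open cover of $K$, which is uniform because $K$ is compact. Its trace on $X$ is $\mathcal B_{uv}$. So $e$ is uniformly continuous for the uniformity inherited from $K$, and it extends to a continuous map $K\to\widehat X$. By density, the extension is unique and is a homomorphism. It is onto because its image is compact and dense. ∎

When $(T_2^m)$ holds, we identify $X$ with $e(X)$ and regard each ruler as a coordinate function on $\widehat X$. Supremum norms of continuous functions on $\widehat X$ may be computed on $X$.

## 4. Compact intervals and group actions

**Proof of (c).** Branches are $\sigma$-open, so $\tau_m\subseteq\sigma$. On each interval, $\sigma$ is compact and $\tau_m$ is Hausdorff, so the two topologies agree there.

Let $K$ be any proper median compactification of $(X,\tau_m)$. Each interval $[u,v]$ of $X$ is compact, hence closed in $K$. By density, it contains $uvz$ for every $z\in K$. Thus
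$$\Phi(z)=(uvz)_{u,v\in X}$$
is a continuous homomorphism of $K$ onto $X^{RF}$, extending the canonical map on $X$.

If $\Phi(a)=\Phi(b)$, then $uva=uvb$ for all $u,v\in X$, and by density for all $u,v\in K$. Taking $u=a$ and $v=b$ gives $a=b$. So $\Phi$ is an isomorphism of compactifications. This applies to every $K$, including $\widehat X$. ∎

**Proof of (d).** It suffices to check boundedness for a branch cover $\mathcal B_{uv}$. Take $f$ from Lemma 1. The set
$$N=\{g\in G: f(g^{-1}u)<\tfrac12<f(g^{-1}v)\}$$
is a neighbourhood of $1$. For $g\in N$ and $x\in X$,
$$f\bigl(g^{-1}\phi_{uv}(gx)\bigr)=\operatorname{med}\bigl(f(g^{-1}u),\,f(g^{-1}v),\,f(x)\bigr).$$
If $f(x)\le\frac12$, the right side is at most $\frac12$, so $\phi_{uv}(gx)\ne v$. If $f(x)\ge\frac12$, it is at least $\frac12$, so $\phi_{uv}(gx)\ne u$. Hence $Nx$ lies in one member of $\mathcal B_{uv}$.

Now assume $(T_2^m)$. Rulers are defined from the median alone, so $f\mapsto f\circ g$ permutes $F$. The formula $(gz)_f=z_{f\circ g}$ defines an action on the cube by topological automorphisms. It extends the action on $X$, and so preserves $\widehat X$.

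Each $f\in F$ is uniformly continuous, so boundedness gives $\|f\circ g-f\|_\infty\to0$ as $g\to1$. Joint continuity on $\widehat X$ follows from
$$|f(gz)-f(g_0z_0)|\le\|f\circ(gg_0^{-1})-f\|_\infty+|f(g_0z)-f(g_0z_0)|.$$
Uniqueness follows from density. ∎

## 5. Finite rank

An *$n$-fan over $a$* in a distributive lattice is a list $b_1,\dots,b_n>a$ with $b_i\wedge b_j=a$ for $i\ne j$. By distributivity, $I\mapsto a\vee\bigvee_{i\in I}b_i$ embeds the lattice of subsets of $\{1,\dots,n\}$. So an interval containing an $n$-fan has rank at least $n$.

**Proof of (e).** Let $x\ne y$. In the lattice $[x,y]$, the point $y$ is a $1$-fan over $x$. Choose a fan $b_1,\dots,b_n$ in $[x,y]$, over any base $a$, with $n$ as large as possible.

Suppose $p,q\in[a,b_1]$ are incomparable, and put $a'=p\wedge q$. For $i\ge2$, each of $p,q,a'$ has meet $a$ with $b_i$. Hence
$$p,\quad q,\quad b_2\vee a',\ \dots,\ b_n\vee a'$$
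is an $(n+1)$-fan over $a'$, a contradiction. So $[a,b_1]$ is a chain interval. It splits $x$ from $y$, because $x\le a<b_1\le y$. ∎

For (f) we need a counting lemma.

**Lemma 2.** *If $X$ has rank $d<\infty$, every homomorphism $h:X\to\{0,1\}^n$ takes at most $(n+1)^d$ values.*

*Proof.* The Sauer–Shelah lemma [S] says that a subset of $\{0,1\}^n$ with more than $\sum_{i\le d}\binom ni$ elements projects onto $\{0,1\}^{d+1}$ in some $d+1$ coordinates. This sum is at most $(n+1)^d$. So it suffices to show that $n\le d$ whenever $h$ is onto.

Choose $x,y$ with $h(x)=(0,\dots,0)$ and $h(y)=(1,\dots,1)$. Then $h\circ\phi_{xy}=h$, so $h$ restricts to a lattice homomorphism of $[x,y]$ onto $\{0,1\}^n$. Lift the unit vectors to $p_1,\dots,p_n\in[x,y]$, and put $a=\bigvee_{i<j}(p_i\wedge p_j)$. Then $h(a)=0$, and the elements $p_i\vee a$ form an $n$-fan over $a$. ∎

## 6. Proof of (f)

Let $X$ have rank $d<\infty$. We may assume that $X$ has more than one point, so $F\neq\emptyset$. For $f\in F$ and $t\in\mathbb R$, the indicator of $\{f>t\}$ is a homomorphism to $\{0,1\}$. Call it a *threshold*. By Lemma 2,
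$$\text{any $n$ thresholds take at most $(n+1)^d$ joint values on $X$.} \tag{3}$$

### Tameness

Functions $\psi_1,\dots,\psi_n$ are *independent at levels $\alpha<\beta$* if each of the $2^n$ ways of prescribing $\psi_i<\alpha$ or $\psi_i>\beta$ is realised at some point. The system is *tame* if no orbit $\{\psi\circ g:g\in G\}$, with $\psi\in C(\widehat X)$, contains an infinite sequence whose initial segments are all independent at the same levels.

Fix $\psi$ and $\alpha<\beta$. By uniform continuity, there are finitely many thresholds $h_1,\dots,h_k$ such that $|\psi(x)-\psi(y)|<\beta-\alpha$ whenever $h_j(x)=h_j(y)$ for all $j$.

Suppose $\psi\circ g_1,\dots,\psi\circ g_n$ are independent at these levels. By density, the $2^n$ witnesses can be chosen in $X$. The $kn$ thresholds $h_j\circ g_i$ distinguish them, so (3) gives $2^n\le(kn+1)^d$. This bounds $n$. ∎

### Rosenthal representability

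We must find a Banach space $V$ containing no isomorphic copy of $\ell_1$, a strongly continuous action of $G$ on $V$ by linear isometries, and an equivariant embedding of $\widehat X$ in the weak\* unit ball of $V^*$.

*Step 1: an estimate.* Let $W\subseteq C(\widehat X)$ be the convex hull of $F\cup(-F)$. With independent uniform signs $\varepsilon_i$, put
$$\delta_n=\sup_{w_1,\dots,w_n\in W}\ \mathbb E\,\Bigl\|\frac1n\sum_{i=1}^n\varepsilon_iw_i\Bigr\|_\infty .$$
We claim that $\delta_n\to0$. The expectation is convex, even and continuous in each $w_i\in\ell_\infty(X)$. Each ruler $f$ is the uniform limit of the averages $\frac1m\sum_{j=0}^{m-1}1_{\{f>j/m\}}$. So it suffices to bound the expectation when all the $w_i$ are thresholds.

Hoeffding's inequality [H] gives $\mathbb P(|\sum\varepsilon_ip_i|>\eta n)\le2\exp(-\eta^2n/2)$ for each $p\in\{0,1\}^n$ and $\eta>0$. By (3) and a union bound,
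$$\delta_n\le\eta+2(n+1)^d\exp(-\eta^2n/2)$$
for every $\eta>0$. This proves the claim.

*Step 2: the representation.* Let $B$ be the unit ball of $C(\widehat X)$. For $k\ge1$, let $|\cdot|_k$ be the Minkowski functional of $2^kW+2^{-k}B$. Since $W\subseteq B$, this is a norm equivalent to $\|\cdot\|_\infty$. Put
$$V=\Bigl\{\psi\in C(\widehat X):\ \|\psi\|^2:=\sum_k|\psi|_k^2<\infty\Bigr\}.$$
This is a Banach space, being the closed diagonal in an $\ell_2$-sum of Banach spaces. It contains $F$, since $|f|_k\le2^{-k}$ for $f\in F$. Also $\|\psi\|_\infty\le3|\psi|_1\le3\|\psi\|$.

The action $g\psi=\psi\circ g^{-1}$ preserves $W$ and $B$, hence every $|\cdot|_k$. By (d) and compactness, $|g\psi-\psi|_k\to0$ as $g\to1$, for each $k$. Since $|g\psi-\psi|_k\le2|\psi|_k$, the tails of the defining series are uniformly small. So the action on $V$ is strongly continuous.

Send $z\in\widehat X$ to the functional $\psi\mapsto\psi(z)/3$. This map into the unit ball of $V^*$ is equivariant and weak\* continuous. It is injective because $F\subseteq V$, and so is an embedding by compactness.

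*Step 3: no copy of $\ell_1$.* Suppose there are $\psi_i\in V$ and $c>0$ with $\|\psi_i\|<1$ and $\|\sum a_i\psi_i\|\ge c\sum|a_i|$ for all finite sums. For $n=1,2,4,8,\dots$, choose the signs in
$$y_n=\frac1n\sum_{n\le i<2n}\pm\psi_i$$
to minimise $\|y_n\|_\infty$. Each $\psi_i$ lies in $2^kW+2^{-k}B$ for every $k$, so
$$\|y_n\|_\infty\le2^k\delta_n+2^{-k}\quad\text{for every }k.$$
By Step 1, $\|y_n\|_\infty\to0$.

The vectors $\xi_n=(|y_n|_k)_{k\ge1}$ therefore tend to $0$ coordinatewise. They lie in the unit ball of $\ell_2$, so they tend to $0$ weakly. By Mazur's lemma, some finite convex combination $\sum\lambda_n\xi_n$ has norm less than $c$. The $y_n$ use disjoint blocks of indices, so
$$c\le\Bigl\|\sum\lambda_ny_n\Bigr\|\le\Bigl\|\sum\lambda_n\xi_n\Bigr\|_{\ell_2}<c.$$
This contradiction completes the proof of the theorem. ∎
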